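\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[The Sharp Estimate for the Directional Haar Projection]
{The Sharp Interpolatory Estimate for the Vector--Valued Directional Haar Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

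\begin{document}
\maketitle
\tableofcontents

\section{Main Results}

\subsection{A Short History of the Estimate}

Estimates of a Haar projection by a single Riesz transform come from the
theory of compensated compactness. There they replace the Fourier
multiplier arguments of F.~Murat and L.~Tartar in situations where the
constant rank hypothesis fails.

Throughout, $n\ge2$, $1<p<\infty$, $1/p+1/q=1$, and $\eps\in\{0,1\}^n$
satisfies $\eps_{i_0}=1$. The directional Haar projection is
\[
 P^{(\eps)}u=\sum_{Q\in\cQ}\langle u,h_Q^{(\eps)}\rangle\,h_Q^{(\eps)}\,|Q|^{-1},
\]
and $R_{i_0}$ is the $i_0$--th Riesz transform; see
section~\ref{s:prelim}. For a Banach space $X$ and $L^p_X=L^p(\R^n;X)$,
the inequality in question is
\begin{equation}\label{e:power}
 \|P^{(\eps)}u\|_{L^p_X}\le C\,\|u\|_{L^p_X}^{1/\cT}\,
 \|R_{i_0}u\|_{L^p_X}^{1-1/\cT}.
\end{equation}
S.~M\"uller \cite{Mu} proved it for scalar functions and $n=p=\cT=2$.
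J.~Lee, P.~F.~X.~M\"uller and S.~M\"uller \cite{LMM} obtained the scalar
inequality for all $n$ and $p$ with $\cT=\min(2,p)$, and showed that this
exponent cannot be improved. R.~Lechner \cite{Le} proved \eqref{e:power}
whenever $X$ is a UMD space and $L^p_X$ has type $\cT$, with a constant
depending on $n$, $p$, $X$ and $\cT$. Scalar analogues for H\"older
continuous wavelets are due to P.~F.~X.~M\"uller and S.~M\"uller \cite{MM}.

The theorem of \cite{Le} gives sufficient conditions. It does not say
whether the UMD--property or the type is necessary, what the right
estimate is when the best type exponent is not attained, or how the
constant grows with $n$. This paper settles these questions.

\subsection{The Main Result}

Let $X\ne\{0\}$ be any Banach space. Both operators act on $L^p\otimes X$,
the functions in $L^p_X$ with finite dimensional range. The best possible
estimate of $P^{(\eps)}$ by the identity and $R_{i_0}$ is recorded by
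\[
 \omega(\delta)=\sup\big\{\|P^{(\eps)}u\|_{L^p_X}:\ u\in L^p\otimes X,\
 \|u\|_{L^p_X}\le1,\ \|R_{i_0}u\|_{L^p_X}\le\delta\big\},\qquad\delta>0 .
\]
Let $(r_k)$ be a Rademacher sequence, and let $\tau_N$ be the least
constant such that
\[
 \Big(\E\Big\|\sum_{k=1}^N r_kx_k\Big\|^p\Big)^{1/p}
 \le\tau_N\Big(\sum_{k=1}^N\|x_k\|^p\Big)^{1/p},\qquad x_1,\dots,x_N\in X .
\]
This is the type $p$ constant computed with $N$ vectors, and we use it
also for $p>2$. Put
\[
 s_N=N^{-1/q}\,\tau_N,\qquad\sigma(t)=s_{\lceil1/t\rceil}\quad(t>0).
\]
Note that $\sigma(t)=1$ for $t\ge1$.

\begin{thm*}[Main Result]
Let $X\ne\{0\}$ be a Banach space, $1<p<\infty$, $n\ge2$ and $\eps_{i_0}=1$.
\begin{enumerate}[\rm(i)]
\item If $X$ has the UMD--property, then
\begin{equation}\label{e:main}
 c\,\sigma(n\delta)\le\omega(\delta)\le C\,\sigma(n\delta)
 \qquad\text{for all }\delta>0,
\end{equation}
where $c>0$ depends only on $p$, and $C$ only on $p$ and $X$. In
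particular, for all $0\ne u\in L^p_X$,
\begin{equation}\label{e:main2}
 \|P^{(\eps)}u\|_{L^p_X}\le C\,\|u\|_{L^p_X}\;
 \sigma\Big(n\,\frac{\|R_{i_0}u\|_{L^p_X}}{\|u\|_{L^p_X}}\Big).
\end{equation}
\item If $X$ does not have the UMD--property, then $\omega(\delta)=\infty$
for all $\delta>0$.
\end{enumerate}
\end{thm*}

\begin{proof}
Let $X$ be a UMD space, and let $u\in L^p_X$ satisfy $\|u\|_{L^p_X}\le1$
and $\|R_{i_0}u\|_{L^p_X}\le\delta$. If $\delta>1/n$, then
$\sigma(n\delta)=1$ and the upper estimate is lemma~\ref{l:P}. Otherwise
choose $L\ge1$ with $2^{-L}\le\delta<2^{1-L}$. Let $f$ be a finite Haar
series with coefficients in $X^*$. Theorem~\ref{t:dec} writes
$g=P^{(\eps)}f$ as $a-R_{i_0}b$, and together with lemmas~\ref{l:reg}
and~\ref{l:P} it gives
\begin{align*}
 |\langle P^{(\eps)}u,f\rangle|
 &=|\langle u,a\rangle+\langle R_{i_0}u,b\rangle|\\
 &\lesssim\sigma(n2^{-L})\,(1+2^L\delta)\,\|g\|_{L^q_{X^*}}
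 \lesssim\sigma(n\delta)\,\|f\|_{L^q_{X^*}} .
\end{align*}
Taking the supremum over $f$ proves \eqref{e:main2} and the upper estimate
in \eqref{e:main}. The lower estimate is proposition~\ref{p:lower}, and
(ii) is proposition~\ref{p:umd}.
\end{proof}

We now specialize to power functions. Recall that $X$ has
\emph{equal--norm type} $\cT$ if
$\E\|\sum_{k=1}^Nr_kx_k\|\le CN^{1/\cT}\max_k\|x_k\|$ for all $N$ and all
$x_k\in X$.

\begin{cor}\label{c:power}
Let $1<\cT<\infty$. Inequality \eqref{e:power} holds on $L^p\otimes X$
with some constant if and only if $X$ has the UMD--property and one of the
following conditions is satisfied:
\begin{enumerate}[\rm(a)]
\item $\cT=\min(2,p)$ and $X$ has type $\cT$;
\item $\cT<\min(2,p)$ and $X$ has equal--norm type $\cT$.
\end{enumerate}
In this case the least constant in \eqref{e:power} is comparable to
$n^{1-1/\cT}$, up to factors depending only on $p$, $\cT$ and $X$.
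\end{cor}

\begin{proof}
By homogeneity, \eqref{e:power} says that
$\omega(\delta)\le C\delta^{1-1/\cT}$ for all $\delta>0$. By the main
result this forces the UMD--property, and the least $C$ is then comparable
to $n^{1-1/\cT}\sup_NN^{1-1/\cT}s_N$. Lemma~\ref{l:type} tells us when
this supremum is finite.
\end{proof}

For scalar functions we thus find that the best constant in the inequality
of \cite{LMM} has the exact order $n^{1-1/\min(2,p)}$.

Equal--norm type $\cT<2$ is weaker than type $\cT$, as L.~Tzafriri
\cite{Tz} showed. In section~\ref{s:example} we prove that the difference
persists among UMD spaces. So the type hypothesis of \cite{Le} is
necessary in case (a), and it is not necessary in case (b).

\begin{thm}\label{t:example}
For every $1<\cT<2$ there is a UMD Banach lattice $X$ which does not have
type $\cT$, although \eqref{e:power} holds for all $p>\cT$ and $n\ge2$.
\end{thm}

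As in \cite{LMM,Le}, the upper estimate rests on an inequality for ring
domains. Instead of a Littlewood--Paley decomposition we cut the Haar
functions off near their jumps, and we treat all transversal directions at
once. The lower estimates exploit lacunary scales, as do the scalar
examples in \cite[Section~7]{LMM}, through the transference method of
J.~Bourgain \cite{Bo}; see also \cite{GMS}.

\section{Preliminaries}\label{s:prelim}

This section fixes the notation, lists the inequalities we quote, and
describes the growth of $\sigma$. We regard all Banach spaces as real and
put $Y=X^*$. After permuting the coordinates we may assume $i_0=1$, and we
write $P=P^{(\eps)}$, $R=R_1$ and $x=(x_1,x')$. The symbol $\|\cdot\|_r$
denotes the $L^r$--norm with respect to all variables present, including
the random ones. Constants hidden in $\lesssim$ depend only on $p$ and
$X$, and never on $n$.

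\subsubsection*{The Haar System and the Riesz Transform}
Let $\cQ_j$ be the collection of dyadic cubes of sidelength $2^{-j}$, and
let $\cQ=\bigcup_j\cQ_j$. By $\cF_j$ we denote the $\sigma$--algebra
generated by $\cQ_j$, in whichever dimension, and by $E_j$ the conditional
expectation. For a dyadic interval $I$, the function $h_I$ equals $1$ on
the left half of $I$, $-1$ on the right half, and $0$ elsewhere. For
$Q=I_1\times\dots\times I_n$,
\[
 h_Q^{(\eps)}(x)=\prod_{\eps_i=1}h_{I_i}(x_i)\prod_{\eps_i=0}\one_{I_i}(x_i).
\]
The Riesz transform $R=-\partial_1(-\Delta)^{-1/2}$ has the multiplier
$-i\xi_1/|\xi|$.

\subsubsection*{Banach Spaces with the UMD--Property}
The space $X$ is a UMD space if $X$--valued martingale difference
sequences are uniformly unconditional in $L^p_X$. The following facts may
be found in \cite{HNVW}. The property does not depend on $p$, and it
suffices to test it on Paley--Walsh martingales. If $X$ is a UMD space,
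then so is $Y$, and both have non--trivial type and finite cotype.
Moreover, the Hilbert and Riesz transforms are bounded on $L^q_Y$, and
Bourgain's version of Stein's inequality holds:
$\|\sum r_jE_jf_j\|_q\lesssim\|\sum r_jf_j\|_q$.

We also use Kahane's inequality on the equivalence of the moments of
Rademacher sums, and his contraction principle
$\|\sum r_jc_jy_j\|_q\le\max|c_j|\,\|\sum r_jy_j\|_q$.

\subsubsection*{Random Coefficients}
If $Y$ has finite cotype, there is $\bar q\in[q,\infty)$ such that
\begin{equation}\label{e:HV}
 \Big\|\sum_jr_jf_jy_j\Big\|_q\lesssim\max_j\|f_j\|_{\bar q}\,
 \Big\|\sum_jr_jy_j\Big\|_q
\end{equation}
for all $y_j\in Y$ and all families $(f_j)$ of real random variables
independent of $(r_j)$. The $f_j$ need not be independent of each other.
This is \cite[Lemma~3.1(2)]{HV}.

\subsubsection*{Decoupling}
Let $Y$ be a UMD space. Suppose that two $Y$--valued martingale difference
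sequences for the same filtration have, term by term, the same conditional
distributions given the past. By a theorem of T.~R.~McConnell \cite{Mc}
and P.~Hitczenko, their sums have comparable $L^q$--norms; see also
\cite[Section~4.4]{HNVW}.

We need the following special case. Let $(\cG_j)$ be an increasing
sequence of finite $\sigma$--algebras on a probability space. Let $v_j$ be
$Y$--valued and $\cG_j$--measurable, and let $f_j$ be real and
$\cG_{j+1}$--measurable. For each point $x$ let $(f_{j,x})_j$ be
independent random variables, independent of $(r_j)$, where $f_{j,x}$ is
distributed as $f_j$ is on the atom of $\cG_j$ containing $x$. Then
\begin{equation}\label{e:decouple}
 \int\E\Big\|\sum_jr_jf_j(x)v_j(x)\Big\|^qdx
 \lesssim\int\E\Big\|\sum_jr_jf_{j,x}\,v_j(x)\Big\|^qdx .
\end{equation}

\subsubsection*{Boundedness of the Projection}

\begin{lem}\label{l:P}
If $X$ is a UMD space, then $P$ is bounded on $L^p_X$ and on $L^q_Y$,
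uniformly in $n$ and $\eps$.
\end{lem}

\begin{proof}
For a finite Haar series $f$ put $d_j=E_jf-E_{j-1}f$, and let
$\chi_j=\sum_{Q\in\cQ_{j-1}}h_Q^{(\eps)}$. Then $|\chi_j|=1$ and
$Pf=\sum_j\chi_jE_{j-1}(\chi_jd_j)$ is a sum of martingale differences.
The UMD--property and Stein's inequality give
\[
 \|Pf\|\lesssim\Big\|\sum r_jE_{j-1}(\chi_jd_j)\Big\|
 \lesssim\Big\|\sum r_j\chi_jd_j\Big\|=\Big\|\sum r_jd_j\Big\|\lesssim\|f\|.
 \qedhere
\]
\end{proof}

\subsubsection*{The Growth of $\sigma$}
Clearly $\tau_1=1$ and $\tau_N$ is nondecreasing. Splitting a sum into
blocks gives $\tau_{MN}\le\tau_M\tau_N$. If we repeat each of $N$ vectors
$M$ times and use Jensen's inequality and
$\E|r_1+\dots+r_M|\ge(M/2)^{1/2}$, we get
$M^{1/p}\tau_{MN}\ge(M/2)^{1/2}\tau_N$. Hence
\begin{equation}\label{e:sub}
 (2M)^{-1/2}s_N\le s_{MN}\le s_Ms_N .
\end{equation}
It is convenient to modify $\sigma$ for large arguments. We put
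\[
 \rho(t)=\sigma(t)\quad(0<t\le1),\qquad\rho(t)=t^{3/4}\quad(t\ge1).
\]

\begin{lem}\label{l:reg}
If $X$ is a UMD space, there is $\eta=\eta(p,X)>0$ such that
\[
 \lambda^{3/4}\rho(t)\lesssim\rho(\lambda t)\lesssim\lambda^\eta\rho(t),
 \qquad t>0,\ 0<\lambda\le1 .
\]
\end{lem}

\begin{proof}
The space $X$ has some type $\cT_0\in(1,\min(2,p)]$, so
$s_M\lesssim M^{-\eta}$ with $\eta=1-1/\cT_0\le1/2$. Let $N\le N'$. We
compare $\tau_{N'}$ with $\tau_{MN}$ for $M=\lfloor N'/N\rfloor$ and for
$M=\lceil N'/N\rceil$. By \eqref{e:sub} this gives
\[
 (N/N')^{1/2}s_N\lesssim s_{N'}\lesssim(N/N')^\eta s_N ,
\]
which proves the lemma for $t\le1$. The case $\lambda t\ge1$ is obvious.
In the remaining case we compare both values with $\rho(1)$.
\end{proof}

\begin{lem}\label{l:type}
Let $1<\cT<\infty$. Then $\sup_NN^{1-1/\cT}s_N<\infty$ if and only if
condition {\rm(a)} or {\rm(b)} of corollary~\ref{c:power} holds. If
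$\cT<p$, the supremum is bounded in terms of $p$, $\cT$ and the
equal--norm type constant.
\end{lem}

\begin{proof}
The condition reads $\tau_N\le CN^{1/\cT-1/p}$. It forces
$\cT\le\min(2,p)$, because $s_N\ge N^{-1/q}$ and $s_N\ge(2N)^{-1/2}$. For
$\cT=p$ it is the definition of type $p$.

Let $\cT<p$. The condition clearly implies equal--norm type $\cT$.
Conversely, let $\sum_{k\le N}\|x_k\|^p\le1$ and order the vectors so that
$\|x_k\|\le k^{-1/p}$. By equal--norm type, the block $2^i\le k<2^{i+1}$
contributes at most $C2^{i(1/\cT-1/p)}$ to the norm of the Rademacher sum.
Summing over $2^i\le N$ gives the condition.

Finally, equal--norm type $2$ is equivalent to type $2$, by a result of
G.~Pisier published in \cite{Ja}.
\end{proof}

\section{The Ring Domain Estimate}\label{s:ring}

In this section and the next, $X$ is a UMD space. For an integer $l\ge0$
put
\[
 Z_l(x')=\#\{\,2\le i\le n:\ \dist(x_i,\Z)<2^{-l}\,\}.
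\]
Inside a cube of $\cQ_j$, the function $Z_l(2^jx')$ is supported on a ring
domain along the faces parallel to the $x_1$--axis. It counts how many of
the coordinates $x_2,\dots,x_n$ are close to such a face. The result of
this section is theorem~\ref{t:ring}.

\subsection{Preparation}

We first construct a filtration adapted to the ring domains. Skipping
every second scale and modifying the dyadic filtration are ideas from
\cite{Le}. Our filtration is a product over the coordinates, which keeps
the constants independent of $n$.

Let $\beta_k(t)\in\{0,1\}$ be the binary digit of $t\in\R$ at $2^{-k}$.
Let $K_j(t)$ be the largest $k\ge1$ with
$\beta_{j+1}(t)=\dots=\beta_{j+k}(t)$. Up to null sets,
$\dist(2^jt,\Z)<2^{-l}$ if and only if $K_j(t)\ge l$. On every dyadic
interval of length $2^{-j-1}$ the set $\{K_j=k\}$ has relative measure
$2^{-k}$. For $l\ge1$ put
\[
 V_{l,j}(x)=\#\{\,2\le i\le n:\ K_j(x_i)=l\,\},
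\]
so that
\begin{equation}\label{e:whitney}
 Z_l(2^jx')=\sum_{k\ge\max(l,1)}V_{k,j}(x).
\end{equation}

\begin{lem}\label{l:filt}
Fix $l\ge1$. There are $\sigma$--algebras $\cG_j$ with
$\cF_j\subset\cG_j\subset\cG_{j+2}$, each finite on every dyadic cube,
such that $V_{l,j}$ is $\cG_{j+2}$--measurable. On each atom of $\cG_j$,
with normalized measure, $V_{l,j}$ is a sum of independent indicator
variables and has mean at most $3n2^{-l}$.
\end{lem}

\begin{proof}
Let $\cG_j$ be generated by $\cF_{j+1}$ and the sets $\{K_j(x_i)=k\}$,
where $2\le i\le n$, $1\le k<l$ and $k\equiv l\pmod2$. Consider such a
set, now allowing also $k=l$. If $k\le2$ it belongs to $\cF_{j+3}$. If
$k\ge3$, then
\[
 \{K_j(x_i)=k\}=\{K_j(x_i)\ge3\}\cap\{K_{j+2}(x_i)=k-2\},
\]
and the first set on the right belongs to $\cF_{j+3}$. In both cases the
set lies in $\cG_{j+2}$. This proves the inclusions and the measurability.

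An atom of $\cG_j$ is a product $A_1\times\dots\times A_n$, where $A_i$ is
contained in a dyadic interval $I_i$ of length $2^{-j-1}$. Hence the
events $\{K_j(x_i)=l\}$, $2\le i\le n$, are independent on the atom. If
$A_i$ meets $\{K_j=l\}$, then it contains all points of $I_i$ where
$K_j\not\equiv l\pmod2$, and therefore $|A_i|\ge|I_i|/3$. So each of the
events has conditional probability at most $3\cdot2^{-l}$.
\end{proof}

\subsection{Estimates on Ring Domains}

The function $\sigma$ enters through the next lemma.

\begin{lem}\label{l:select}
Let $0<t\le1$ and $y_j\in Y$. Let $(A_j)$ be independent events,
independent of $(r_j)$, with $\Prob(A_j)\le t$. Then
\[
 \Big\|\sum_jr_j\one_{A_j}y_j\Big\|_q\le2\,\sigma(t)\Big\|\sum_jr_jy_j\Big\|_q .
\]
\end{lem}

\begin{proof}
Let $N=\lfloor1/t\rfloor$. For $z_k\in Y$ and $x_k\in X$ we have
$\sum\langle x_k,z_k\rangle=\E\langle\sum r_kx_k,\sum r_kz_k\rangle$.
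Taking the supremum over $\sum\|x_k\|^p\le1$ gives
\begin{equation}\label{e:cotype}
 \sum_{k=1}^N\|z_k\|^q\le\tau_N^q\,\E\Big\|\sum_{k=1}^Nr_kz_k\Big\|^q .
\end{equation}
By the contraction principle we may enlarge the events. So we assume
$A_j=\{\xi_j=1\}$, where the $\xi_j$ are independent and uniform on
$\{1,\dots,N\}$. Apply \eqref{e:cotype}, with a new Rademacher sequence,
to $z_k=\sum_{j:\,\xi_j=k}r_jy_j$. By symmetry,
\[
 \E\Big\|\sum_jr_j\one_{A_j}y_j\Big\|^q=\frac1N\,\E\sum_{k=1}^N\|z_k\|^q
 \le s_N^q\,\E\Big\|\sum_jr_jy_j\Big\|^q .
\]
Since $\tau_N$ is nondecreasing, $s_N\le2s_{\lceil1/t\rceil}$.
\end{proof}

\begin{thm}\label{t:ring}
Let $(v_j)$ be a finite sequence of compactly supported functions
$\R^n\to Y$ such that $v_j$ is $\cF_j$--measurable. Then for all $l\ge0$
\[
 \Big\|\sum_jr_j\,Z_l(2^jx')^{3/4}\,v_j\Big\|_q
 \lesssim\rho(n2^{-l})\,\Big\|\sum_jr_jv_j\Big\|_q .
\]
\end{thm}

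\begin{proof}
By \eqref{e:whitney} we have
$Z_l(2^jx')^{3/4}\le\sum_{k\ge\max(l,1)}V_{k,j}^{3/4}$, and
lemma~\ref{l:reg} gives $\sum_{k\ge l}\rho(n2^{-k})\lesssim\rho(n2^{-l})$.
By the contraction principle it is therefore enough to prove the estimate
with $V_{l,j}$, $l\ge1$, in place of $Z_l(2^jx')$. We may also assume that
all $j$ have the same parity.

Apply \eqref{e:decouple} to the filtration of lemma~\ref{l:filt},
separately on each dyadic cube of the coarsest scale that occurs. Put
$\mu=3n2^{-l}$. It remains to show, for fixed vectors $y_j=v_j(x)$, that
\begin{equation}\label{e:indep}
 \Big\|\sum_jr_jw_j^{3/4}y_j\Big\|_q\lesssim\rho(\mu)\Big\|\sum_jr_jy_j\Big\|_q .
\end{equation}
Here the $w_j$ are independent, and each is a sum of independent
indicators with $\E w_j\le\mu$.

If $\mu\ge1$, then $\E e^{w_j/\mu}\le\exp(\mu(e^{1/\mu}-1))\le e^{e-1}$.
Hence $\|w_j^{3/4}\|_{\bar q}\lesssim\mu^{3/4}$, and \eqref{e:indep}
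follows from \eqref{e:HV}.

If $\mu<1$, we use
\[
 w_j^{3/4}\le\sum_{k\ge1}\one_{\{w_j\ge k\}},\qquad
 \Prob(w_j\ge k)\le\mu^k/k!\le2^{1-k}\mu .
\]
Lemmas~\ref{l:select} and~\ref{l:reg} give \eqref{e:indep} with the factor
$2\sum_k\rho(2^{1-k}\mu)\lesssim\rho(\mu)$.
\end{proof}

\section{Upper Estimates for $P^{(\eps)}$}

We decompose the functions in the range of $P$ into a small part and a
part in the range of $R$.

\begin{thm}\label{t:dec}
Let $g$ be a finite linear combination of the functions $h_Q^{(\eps)}$
with coefficients in $Y$, and let $L\ge1$ be an integer. Then $g=a-Rb$,
where $a,b\in L^q\otimes Y$ and
\[
 \|a\|_q+2^{-L}\|b\|_q\lesssim\rho(n2^{-L})\,\|g\|_q .
\]
\end{thm}

The proof occupies the rest of this section.

\subsection{Decomposition of $g$}

Write $g=\sum_jg_j$, where $g_j$ collects the terms with $Q\in\cQ_{j-1}$.
The $g_j$ are $\cF_j$--measurable martingale differences, so
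\begin{equation}\label{e:rand}
 \Big\|\sum_jr_jg_j\Big\|_q\lesssim\|g\|_q .
\end{equation}
Since $\eps_1=1$, the function $g_j(\cdot,x')$ is a combination of Haar
functions $h_I$ with $|I|=2^{1-j}$. The primitive of $h_I$ is supported on
$I$ and bounded by $2^{-j}$. Consequently
\[
 G_j(x):=2^j\int_{-\infty}^{x_1}g_j(t,x')\,dt=\Lambda_j(x_1)\,g_j(x)
\]
with scalar functions $|\Lambda_j|\le1$. Define
\[
 \varphi(t)=\min\big(1,2^L\dist(t,\Z)\big),\qquad
 \phi(x')=\prod_{i=2}^n\varphi(x_i),
\]
and
\[
 a=\sum_j\big(1-\phi(2^jx')\big)\,g_j,\qquad
 w=\sum_j2^{-j}\phi(2^jx')\,G_j .
\]
As a function of $x'$, $G_j$ is constant on the dyadic cubes of sidelength
$2^{-j}$, and $\phi(2^jx')$ vanishes on their boundaries. Therefore $w$ is
a compactly supported Lipschitz function, and
\begin{equation}\label{e:grad}
 \partial_1w=\sum_j\phi(2^jx')\,g_j=g-a,\qquad
 \partial_iw=\sum_j(\partial_i\phi)(2^jx')\,G_j\quad(i\ge2).
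\end{equation}
With $b=(-\Delta)^{1/2}w$ we have $Rb=-\partial_1w$, that is, $g=a-Rb$.

\subsection{The Gradient of the Cutoff}

Let $\Psi_l=E_l\nabla\phi-E_{l-1}\nabla\phi$ for $l\ge1$, and let
$|\cdot|$ be the Euclidean norm.

\begin{lem}\label{l:psi}
We have $\nabla\phi=\sum_{l\ge1}\Psi_l$ in $L^\infty$, and
\[
 |\Psi_l|\le2^{l+1}Z_{l-1}^{3/4}\quad(l\le L),\qquad
 |\Psi_l|\le3\cdot2^L\,2^{(L-l)/4}Z_L^{3/4}\quad(l>L).
\]
\end{lem}

\begin{proof}
Observe that
\[
 E_l\partial_i\phi=(E_l\varphi')(x_i)\prod_{k\ne i}(E_l\varphi)(x_k),
 \qquad0\le E_l\varphi\le1,\qquad E_0\varphi'=0 .
\]
For $1\le l\le L$, the function $|E_l\varphi'|$ equals $2^l$ where
$\dist(t,\Z)<2^{-l}$ and vanishes elsewhere. Hence
$|E_l\nabla\phi|\le2^lZ_l^{1/2}$. Since $Z_l$ takes integer values and
decreases in $l$, the first estimate follows.

For $l\ge L$ we have $E_l\varphi'=\varphi'$. Moreover
$|E_l\varphi-\varphi|\le2^{L-l}$, and this difference vanishes where
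$\dist(t,\Z)>2^{-L}$. So the products $\prod_{k\ne i}(E_l\varphi)(x_k)$
and $\prod_{k\ne i}\varphi(x_k)$ differ by at most
$\min(1,2^{L-l}Z_L)\le(2^{L-l}Z_L)^{1/4}$. Thus
\[
 |E_l\nabla\phi-\nabla\phi|\le2^LZ_L^{1/2}\,(2^{L-l}Z_L)^{1/4}.
\]
This gives the second estimate and the convergence.
\end{proof}

\subsection{Estimates for $a$}

For fixed $x'$, the summands of $a$ are dyadic martingale differences in
$x_1$. Furthermore $0\le1-\phi\le Z_L^{3/4}$. The UMD--property, the
contraction principle, theorem~\ref{t:ring} and \eqref{e:rand} yield
\[
 \|a\|_q\lesssim\Big\|\sum_jr_jZ_L(2^jx')^{3/4}g_j\Big\|_q
 \lesssim\rho(n2^{-L})\,\|g\|_q .
\]
In the same way $0\le\phi\le1$ gives $\|\partial_1w\|_q\lesssim\|g\|_q$.
By lemma~\ref{l:reg}, $1\le\rho(n)\lesssim2^L\rho(n2^{-L})$, so
\begin{equation}\label{e:d1}
 \|\partial_1w\|_q\lesssim2^L\rho(n2^{-L})\,\|g\|_q .
\end{equation}

\subsection{Estimates for $b$}

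We use the method of rotations with Gaussian directions, as in \cite{Pi}.
Let $\gamma=(\gamma_1,\gamma')$ be a standard Gaussian vector in $\R^n$,
and let $H_\gamma$ be the operator with multiplier
$-i\sgn(\gamma\cdot\xi)$. Its norm on $L^q_Y$ is that of the Hilbert
transform on $L^q(\R;Y)$. Since $|\xi|=(\pi/2)^{1/2}\,\E|\gamma\cdot\xi|$,
we have $b=(\pi/2)^{1/2}\,\E\,H_\gamma(\gamma\cdot\nabla w)$. By
\eqref{e:grad} and lemma~\ref{l:psi},
\begin{equation}\label{e:b}
 \|b\|_q\lesssim\|\partial_1w\|_q+\sum_{l\ge1}\|B_l\|_q,\qquad
 B_l=\sum_j\big(\gamma'\cdot\Psi_l(2^jx')\big)\,G_j .
\end{equation}

For fixed $l$, $\gamma$ and $x_1$, the summands of $B_l$ are martingale
differences in $x'$ with respect to $(\cF_{j+l})_j$. So we may insert
Rademacher signs. For fixed $x$, the variable $\gamma'\cdot\Psi_l(2^jx')$
is $|\Psi_l(2^jx')|$ times a standard Gaussian variable. Hence
\eqref{e:HV} and $|\Lambda_j|\le1$ give
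\[
 \|B_l\|_q\lesssim\Big\|\sum_jr_j\,|\Psi_l(2^jx')|\,g_j\Big\|_q .
\]
Now we apply lemma~\ref{l:psi}, theorem~\ref{t:ring} and \eqref{e:rand}.
For $l>L$ we obtain
\begin{equation}\label{e:Bl}
 \|B_l\|_q\lesssim2^{-|L-l|/4}\,2^L\rho(n2^{-L})\,\|g\|_q .
\end{equation}
For $l\le L$ we obtain $\|B_l\|_q\lesssim2^l\rho(n2^{1-l})\|g\|_q$. Since
$\rho(n2^{1-l})\lesssim2^{3(L-l)/4}\rho(n2^{-L})$ by lemma~\ref{l:reg},
inequality \eqref{e:Bl} holds in this case too. Inserting \eqref{e:d1} and
\eqref{e:Bl} into \eqref{e:b} gives
$\|b\|_q\lesssim2^L\rho(n2^{-L})\|g\|_q$. This proves
theorem~\ref{t:dec}.\qed

\section{Lower Estimates for $P^{(\eps)}$}

In this section $X\ne\{0\}$ is an arbitrary Banach space. Let
$L^r_0(\T^n)$ consist of the $\Z^n$--periodic scalar functions in
$L^r_{\mathrm{loc}}$ with mean zero. On these we define $R$ by its
multiplier at the frequencies $\xi\in2\pi\Z^n\setminus\{0\}$, and $P$ by
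summing over the dyadic cubes of sidelength at most $1$. Both operators
are bounded on $L^r_0(\T^n)$ for $1<r<\infty$. On $L^2_0(\T^n)$, $P$ is an
orthogonal projection and $R$ is skew--symmetric.

\subsection{Transference}

Let $\theta_1,\theta_2,\dots$ be independent and uniformly distributed on
$\T^n$.

\begin{lem}\label{l:transfer}
Let $f\in L^\infty_0(\T^n)$. For $k\le N$ let
$d_k=d_k(\theta_1,\dots,\theta_{k-1})$ be bounded measurable functions
with values in a finite dimensional subspace of $X$. For every $\kappa>0$
there is $u\in L^p\otimes X$ such that, for each $A\in\{\mathrm{Id},R,P\}$,
\[
 \bigg|\,\|Au\|_{L^p_X}-\Big\|\sum_{k=1}^Nd_k\,(Af)(\theta_k)\Big\|_p\bigg|<\kappa .
\]
\end{lem}

\begin{proof}
Let $v$ be a finite combination of indicators of dyadic cubes in
$[0,1)^n$. We claim that
\begin{equation}\label{e:osc}
 \big\|A\big(v\,f(2^j\cdot)\big)-v\,(Af)(2^j\cdot)\big\|_{L^p(\R^n)}
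 \longrightarrow0\qquad(j\to\infty).
\end{equation}
For $A=P$ the difference vanishes as soon as $v$ is $\cF_j$--measurable,
because $f(2^j\cdot)$ has mean zero on the cubes of $\cQ_j$.

Let $A=R$, with multiplier $m$. The norm in \eqref{e:osc} is at most
$C\|v\|_\infty\|f\|_p$ for $j\ge0$, so we may assume
$f(x)=e^{i\xi\cdot x}$ with $\xi\ne0$. The norm is then at most
$C\|v\|_p$, so we may replace $v$ by a function with
$\hat v\in C_c^\infty$. It now equals the $L^p$--norm of the function
whose Fourier transform is $(m(\xi+2^{-j}\cdot)-m(\xi))\hat v$. This tends
to $0$, because $m$ is smooth near $\xi$.

By approximation in $L^p$ we may assume that there is $\nu$ such that all
$d_k$ are $\cF_\nu$--measurable in each variable. Increasing $\nu$, we
also make $\|Af-E_\nu Af\|_p\sum_k\|d_k\|_\infty$ as small as we wish for
the three operators $A$. For integers $j_1\ge0$ and $j_{k+1}\ge j_k+\nu$
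put
\[
 v_k(x)=\one_{[0,1)^n}(x)\,d_k(2^{j_1}x,\dots,2^{j_{k-1}}x),\qquad
 u=\sum_kv_k\,f(2^{j_k}\cdot).
\]
If we choose the $j_k$ successively and large enough, then by
\eqref{e:osc} the function $Au$ is as close as we wish to
$\sum_kv_k\,(Af)(2^{j_k}\cdot)$. Finally,
$\sum_kv_k\,(E_\nu Af)(2^{j_k}\cdot)$ on $[0,1)^n$ has the same
distribution as $\sum_kd_k\,(E_\nu Af)(\theta_k)$, since different scales
$j_k$ use disjoint blocks of binary digits.
\end{proof}

\subsection{The Building Block}

Put $k_i=1+\eps_i$ and $\chi(x)=\prod_{i=1}^n\sgn\sin(2\pi k_ix_i)$. On
each cube $Q\in\cQ_1$ we have $\chi=\pm h_Q^{(\eps)}$, and so $P\chi=\chi$.

\begin{lem}\label{l:block}
For $0<\delta\le1/n$ there is a real function $f(x)=\sin(4\pi x_1)F(x')$
on $\T^n$ such that, with absolute constants $c,C>0$,
\[
 \|f\|_\infty+\delta^{-1}\|Rf\|_\infty\le C,\qquad
 \|f\|_1+\delta^{-1}\|Rf\|_1\le Cn\delta,\qquad
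 \langle f,\chi\rangle\ge c\,n\delta .
\]
\end{lem}

\begin{proof}
Define
\[
 \tilde\chi(x)=\sin(4\pi x_1)\prod_{i=2}^n\sgn\sin(2\pi k_ix_i),\qquad
 D=\mathrm{Id}-e^{\delta^2\Delta},\qquad f=D^2\tilde\chi .
\]
Each factor of $\tilde\chi$ is bounded by $1$ and has total variation at
most $8$ on $\T$. Hence
$\|\tilde\chi(\cdot+y)-\tilde\chi\|_1\le8\sum_i|y_i|$. Averaging over
$y=\sqrt2\,\delta\gamma$, with $\gamma$ a standard Gaussian vector, gives
\[
 \|D\tilde\chi\|_1\le16\,n\delta,\qquad\|D\tilde\chi\|_\infty\le2 .
\]
This implies the upper estimates for $f$. On functions of mean zero,
\[
 (-\Delta)^{-1/2}D=\frac1{\sqrt\pi}\int_0^\infty
 \big(t^{-1/2}-(t-\delta^2)^{-1/2}\one_{\{t>\delta^2\}}\big)\,e^{t\Delta}\,dt .
\]
The absolute value of the bracket has integral $4\delta$, so this operator
has norm at most $4\delta$ on $L^1_0$ and on $L^\infty_0$. Now
$Rf=-(-\Delta)^{-1/2}D\,(D\partial_1\tilde\chi)$, and
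$\partial_1\tilde\chi$ is $4\pi$ times a translate of $\tilde\chi$. The
estimates for $Rf$ follow.

Integrating in $x_1$ and using Parseval's identity, we find
\[
 \langle f,\chi\rangle=\frac4\pi\langle f,\tilde\chi\rangle
 =\frac4\pi\|D\tilde\chi\|_2^2
 =\frac2\pi\,\E\big(1-e^{-\delta^2|\xi|^2}\big)^2 .
\]
Here $\xi$ is a random frequency whose distribution is proportional to the
squared moduli of the Fourier coefficients of $\tilde\chi$. Its
coordinates are independent. For $i\ge2$ and odd $\nu\ge1$ we have
$\Prob(|\xi_i|=2\pi k_i\nu)=8/(\pi\nu)^2$, and therefore
$\Prob(|\xi_i|\ge1/\delta)\ge\delta/5$. Thus
\[
 \Prob(|\xi|\ge1/\delta)\ge1-(1-\delta/5)^{n-1}\ge n\delta/20 ,
\]
which gives the last estimate.
\end{proof}

\subsection{The Lower Estimate for $\omega$}

\begin{pro}\label{p:lower}
For every Banach space $X\ne\{0\}$ and all $\delta>0$ we have
$\omega(\delta)\ge c_p\,\sigma(n\delta)$.
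\end{pro}

\begin{proof}
Let $N=\lceil1/(n\delta)\rceil$ and $\delta_0=1/(nN)$, so that
$\delta_0\le\min(\delta,1/n)$. Let $f$ be given by lemma~\ref{l:block} for
$\delta_0$. Take $x_1,\dots,x_N\in X$ with $\sum\|x_k\|^p\le N$.

Let $\tilde f$ be either $f$ or $\delta_0^{-1}Rf$. The variables
$\zeta_k=|\tilde f(\theta_k)|/C$ are independent, take values in $[0,1]$,
and satisfy $\E\zeta_k\le1/N$. In particular
$\E\exp(\sum\zeta_k)\le e^{e-1}$. By H\"older's inequality,
\begin{align*}
 \E\Big(\sum_k\|x_k\|\zeta_k\Big)^p
 &\le\E\sum_k\|x_k\|^p\zeta_k\Big(\sum_i\zeta_i\Big)^{p-1}\\
 &\le\sum_k\|x_k\|^p\,\E\zeta_k\;\E\Big(1+\sum_{i\ne k}\zeta_i\Big)^{p-1}
 \le C_p .
\end{align*}
Hence, with a new constant,
\[
 \Big\|\sum_kx_kf(\theta_k)\Big\|_p\le C_p,\qquad
 \Big\|\sum_kx_k(Rf)(\theta_k)\Big\|_p\le C_p\,\delta .
\]

The variables $\chi(\theta_k)$ form a Rademacher sequence. Since $Pf$ has
mean zero, its conditional expectation given $\chi$ is
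$\langle Pf,\chi\rangle\chi=\langle f,\chi\rangle\chi$. Therefore
\[
 \Big\|\sum_kx_k(Pf)(\theta_k)\Big\|_p\ge\frac cN\Big\|\sum_kr_kx_k\Big\|_p .
\]
The supremum of the right hand side over the admissible $x_k$ is $c\,s_N$.
Lemma~\ref{l:transfer} with $d_k=x_k$ finishes the proof.
\end{proof}

\subsection{Necessity of the UMD--Property}

\begin{pro}\label{p:umd}
If $\omega(\delta)<\infty$ for some $\delta>0$, then $X$ is a UMD space.
\end{pro}

\begin{proof}
By homogeneity there is $C_0$ such that
\begin{equation}\label{e:add}
 \|Pu\|_p\le C_0\big(\|u\|_p+\|Ru\|_p\big),\qquad u\in L^p\otimes X .
\end{equation}

\emph{Step 1: a test function.} The function $f_0$ which
lemma~\ref{l:block} provides for a parameter $\delta_0$ satisfies
\[
 \|Pf_0\|_2\ge\langle f_0,\chi\rangle\ge cn\delta_0,\qquad
 \|Rf_0\|_2\le C\delta_0(n\delta_0)^{1/2}.
\]
We fix $\delta_0$ so small that $\|Pf_0\|_2\ge4C_0\|Rf_0\|_2$. The
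function $f_1(x)=\sin(2\pi x_2)$ is orthogonal to $f_0$, and
$Pf_1=Rf_1=0$. Adding a large multiple of $f_1$ to $f_0$ and normalizing,
we obtain a real $f\in L^\infty_0(\T^n)$ with
\begin{equation}\label{e:test}
 \|f\|_2=1,\qquad\langle f,f_1\rangle\ne0,\qquad
 0<\|Pf\|_2\le\tfrac12,\qquad4C_0\|Rf\|_2\le\|Pf\|_2 .
\end{equation}
Note that $Rf\perp f$. Moreover, $Pf$ is not in the span of $f$ and $Rf$.
Indeed, if $Pf=c_1f+c_2Rf$, then pairing with $f_1$ gives $c_1=0$, and
pairing with $f$ then gives $\|Pf\|_2^2=0$.

\emph{Step 2: a Gaussian limit.} Let $\gamma_k,\gamma_k'$, $k\le N$, be
independent standard Gaussian variables. Let $d_k$ be bounded continuous
functions on $\R^{k-1}$ with values in a finite dimensional subspace
$E\subset X$. Put
\[
 U=\sum_kd_k(\gamma_1,\dots,\gamma_{k-1})\,\gamma_k,\qquad
 U'=\sum_kd_k(\gamma_1,\dots,\gamma_{k-1})\,\gamma_k' .
\]
Fix a real unit vector $\psi\in L^2_0(\T^n)$. For $F\in\{f,Rf,Pf\}$ let
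$\alpha_F=\langle F,\psi\rangle$ and $\beta_F=\|F-\alpha_F\psi\|_2$. We
claim that
\begin{equation}\label{e:gauss}
 \|\alpha_{Pf}U+\beta_{Pf}U'\|_p\le C_0\big(\|\alpha_fU+\beta_fU'\|_p
 +\|\alpha_{Rf}U+\beta_{Rf}U'\|_p\big).
\end{equation}

Take independent uniform variables $\theta_{k,i}$, $k\le N$, $i\le M$, in
lexicographic order, and write
$\Sigma_kF=M^{-1/2}\sum_iF(\theta_{k,i})$. By lemma~\ref{l:transfer},
inequality \eqref{e:add} holds with $Pu$, $u$, $Ru$ replaced by
\[
 \sum_kd_k(\Sigma_1\psi,\dots,\Sigma_{k-1}\psi)\,\Sigma_kF,\qquad F=Pf,\ f,\ Rf .
\]
By the central limit theorem these sums converge in distribution to
$\alpha_FU+\beta_FU'$ as $M\to\infty$. They are bounded in every $L^r$,
$r<\infty$, because $F$ belongs to all these spaces. So their
$L^p$--norms converge, and \eqref{e:gauss} follows.

\emph{Step 3: two choices of $\psi$.} The pairs $(U,U')$ and $(U,-U')$
have the same distribution. Hence the left hand side of \eqref{e:gauss}
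dominates both $|\alpha_{Pf}|\,\|U\|_p$ and $\beta_{Pf}\|U'\|_p$.

By step 1 we can choose $\psi$ orthogonal to $f$ and $Rf$, but not to
$Pf$. This gives $\|U\|_p\le C_1\|U'\|_p$.

Next choose $\psi=f$. Then $\alpha_f=1$, $\beta_f=\alpha_{Rf}=0$,
$\beta_{Rf}=\|Rf\|_2$ and $\beta_{Pf}^2=\|Pf\|_2^2-\|Pf\|_2^4$. By
\eqref{e:test},
\[
 \tfrac12\|Pf\|_2\,\|U'\|_p\le C_0\|U\|_p+\tfrac14\|Pf\|_2\,\|U'\|_p .
\]
Thus $\|U'\|_p\le C_2\|U\|_p$. The constants $C_1$ and $C_2$ do not depend
on $N$, $E$ or the $d_k$.

\emph{Step 4: conclusion.} Two--sided Gaussian decoupling implies the
UMD--property by a theorem of D.~J.~H.~Garling \cite{Ga}. We recall the
argument. Let $W,W'$ be independent Brownian motions. Step 3 says that
\begin{equation}\label{e:garling}
 C_1^{-1}\Big\|\int\Phi\,dW\Big\|_p\le\Big\|\int\Phi\,dW'\Big\|_p
 \le C_2\Big\|\int\Phi\,dW\Big\|_p
\end{equation}
for every $E$--valued step process $\Phi$ on a grid $2^{-\nu}\Z$ whose
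values are bounded continuous functions of the earlier increments of $W$
on that grid. These processes are dense among the $W$--predictable
processes in $L^p(\Omega;L^2(\R_+;E))$. Since $\dim E<\infty$, both
integrals are continuous on this space by the Burkholder--Davis--Gundy
inequality. So \eqref{e:garling} holds for all such processes.

Let $T_0=0$, and let $T_k$ be the first time after $T_{k-1}$ at which $W$
has moved by $1$. The increments $r_k=W(T_k)-W(T_{k-1})$ form a Rademacher
sequence. For $E$--valued functions $e_k$ and signs $c_k$ take
\[
 \Phi=\sum_{k\le N}c_k\,e_k(r_1,\dots,r_{k-1})\,\one_{(T_{k-1},T_k]} .
\]
Then $\int\Phi\,dW=\sum c_ke_kr_k$, while the distribution of
$\int\Phi\,dW'$ does not depend on the signs. Hence Paley--Walsh
martingale differences are unconditional with constant $C_1C_2$.
\end{proof}

\section{A UMD Space of Equal--Norm Type without Type}\label{s:example}

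We prove theorem~\ref{t:example}. Fix $1<\cT<2$. By
corollary~\ref{c:power} it suffices to find a UMD lattice that has
equal--norm type $\cT$ but not type $\cT$. We use iterated $\ell_p$--sums.
Such spaces may have large UMD--constants, see Y.~Qiu \cite{Qi}; we avoid
this by letting the exponents converge quickly. The rapid growth of the
dimensions is in the spirit of Tsirelson's space and of \cite{Tz}.

\subsection{The Construction}

Choose $1<\cT_0<\cT$ and put
\[
 \kappa=\frac1{\cT_0}-\frac1\cT,\qquad
 \frac1{p_j}=\frac1\cT+\kappa2^{-j},\qquad n_j=2^{2^j}\qquad(j\ge1).
\]
Thus $n_j^{1/p_j-1/\cT}=2^\kappa$.

For $H\ge1$ we grow a rooted tree in depth--first order, with all leaves
at depth $H$. The $j$--th vertex of depth less than $H$ that we encounter
is called $v_j$ and receives $n_j$ children. By induction on $H$ this
procedure terminates, whatever label it starts from. The inner descendants
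of $v_j$ carry consecutive labels $j+1,j+2,\dots$.

For a function $x$ on the leaves let $\|x\|_v=|x(v)|$ if $v$ is a leaf,
and
\[
 \|x\|_{v_j}=\Big(\sum_{w\text{ child of }v_j}\|x\|_w^{p_j}\Big)^{1/p_j}.
\]
Let $X_H$ be the space of these functions with the norm
$\|x\|=\|x\|_{v_1}$. Let $X$ be the $\ell_2$--sum of the lattices $X_H$.

\subsection{Estimates for $X$}

\subsubsection*{Failure of Type $\cT$}
For a leaf $v$ let $a(v)$ be the product of the numbers $n_j^{-1/\cT}$
over all ancestors $v_j$ of $v$. Then $\sum_va(v)^\cT=1$. Each generation
contributes a factor $2^\kappa$ to the norm, so
$\|\sum_v\pm a(v)\one_{\{v\}}\|=2^{\kappa H}$ for all choices of signs.
Hence $X$ does not have type $\cT$.

\subsubsection*{The UMD--Property}
Fix the tree, allow complex scalars, and let the exponents at the inner
vertices vary. Complex interpolation between two of the resulting spaces
gives, isometrically, the space whose reciprocal exponents are the
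corresponding convex combinations. This follows by iterating the
interpolation formula for $\ell_p$--sums \cite[1.18.1]{Tr}. Interpolating
the martingale transforms on $L^2$, we see that the vectors of reciprocal
exponents for which the UMD--constant is at most $\beta$ form a convex
set.

Consider the space with exponent $\cT_0$ at $v_j$ and $\cT$ at all other
vertices, and also the space with exponent $\cT$ everywhere. Each of them
embeds isometrically into the UMD space $\ell_\cT(\ell_{\cT_0}(\ell_\cT))$.
The vector $(1/p_j)_j$ is a convex combination of their vectors, with
weights $2^{-j}$ and $1-\sum_j2^{-j}$. So the spaces $X_H$ are uniformly
UMD, and $X$ is a UMD space.

\subsubsection*{Equal--Norm Type $\cT$}
Let $x_1,\dots,x_N$ lie in the unit ball of $X_H$. Put
$\alpha=1/\cT-1/2>0$, and let $J\ge0$ be the number of indices $j\ge1$
with $n_j\le N^\alpha$. Call a leaf \emph{early} if its parent is some
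$v_j$ with $j\le J$, and \emph{late} otherwise.

There are at most $n_1+\dots+n_J\le2N^\alpha$ early leaves. By the
triangle inequality over the coordinates, they contribute at most
$2N^\alpha N^{1/2}=2N^{1/\cT}$ to $\|\sum r_kx_k\|_2$.

Suppose that there are late leaves, so that $v_{J+1}$ exists. Let
$\|\cdot\|'$ be the norm obtained by changing $p_1,\dots,p_J$ to $\cT$.
Then $\|\cdot\|'\le\|\cdot\|$. We claim that
\begin{equation}\label{e:late}
 \|x\|\le4^\kappa\|x\|'\qquad\text{if $x$ is supported on late leaves.}
\end{equation}
For $J=0$ there is nothing to prove. If $j\le J$ and there is a late leaf
below $v_j$, then $v_j$ is an ancestor of $v_{J+1}$, because descendants
are labelled consecutively. Consider an ancestor $v_j$ of $v_{J+1}$, and
let $w_0$ be its child on the path to $v_{J+1}$. For any other child $w$,
either $x$ vanishes below $w$, or $w$ and its inner descendants have
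labels greater than $J$. In both cases $\|x\|_w=\|x\|_w'$. We apply
H\"older's inequality first to these children and then to a sum of two
terms, and get
\[
 \|x\|_{v_j}\le2^{\kappa2^{-j}}\Big(\|x\|_{w_0}^\cT
 +2^{\kappa\cT}\sum_{w\ne w_0}\big(\|x\|_w'\big)^\cT\Big)^{1/\cT}.
\]
So if $\|x\|_{w_0}\le C\|x\|'_{w_0}$ with $C\ge2^\kappa$, then
$\|x\|_{v_j}\le2^{\kappa2^{-j}}C\,\|x\|'_{v_j}$. Starting from
$\|x\|_{v_{J+1}}=\|x\|'_{v_{J+1}}$ and moving up to the root, we obtain
\eqref{e:late}.

All exponents of $\|\cdot\|'$ lie in $[p_{J+1},2]$. By Minkowski's
inequality this norm is $2$--concave and $p_{J+1}$--convex with constant
one. For the late parts $z_k$ of the vectors $x_k$ it follows that
\[
 \Big(\E\Big(\Big\|\sum_kr_kz_k\Big\|'\Big)^2\Big)^{1/2}
 \le\Big\|\Big(\sum_kz_k^2\Big)^{1/2}\Big\|'
 \le N^{1/p_{J+1}}\le2^{\kappa/\alpha}N^{1/\cT}.
\]
In the last step we used $N^\alpha<n_{J+1}$.

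Together with \eqref{e:late} and the estimate for the early leaves, this
shows that the spaces $X_H$ have equal--norm type $\cT$ uniformly in $H$.
Lemma~\ref{l:type} with $p=2$ gives
\[
 \E\Big\|\sum_{k=1}^Nr_kx_k\Big\|^2\le C\,N^{2/\cT-1}\sum_{k=1}^N\|x_k\|^2
\]
for arbitrary $x_k\in X_H$, with $C$ independent of $H$. Summing over $H$
gives the same inequality in $X$. Hence $X$ has equal--norm type $\cT$,
and theorem~\ref{t:example} is proved.\qed

\end{document}
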